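\documentclass[oneside,a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{ex}{Example}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\po{P_{\omega}}
\def\eo{E_{\omega}}
\def\dd{\mathrm{d}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cP{\mathcal{P}}

\title[The persistence exponent of Sinai's walk]
{A short derivation of the persistence exponent for additive functionals of Sinai's walk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Sinai's walk, persistence, additive functional, excursions, range of Brownian motion.}

\begin{document}

\begin{abstract}
Let $(S_n)_{n\in\N}$ be Sinai's walk. Devulder proved that, for a wide class of sign-preserving functions $f$, the partial sums of $f(S_k)$ stay positive up to time $N$ with annealed probability $(\log N)^{-(3-\sqrt5)/2+o(1)}$. We give a short proof of this theorem. First and second moments of the excursions from the origin reduce the problem to a comparison between the ranges of two independent Brownian motions, and one explicit martingale then gives the exponent. No localization theorem and no result on valleys is used. When $f$ grows polynomially, the proof also bounds the correction by powers of $\log\log N$.
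\end{abstract}

\maketitle

\section{Introduction}

Write $\N=\{0,1,\dots\}$. An {\it environment} is a family $\omega=(\omega_i)_{i\in\Z}$ of i.i.d. random variables in $(0,1)$, whose law we call $\eta$. Under the {\it quenched law} $\po$, the Markov chain $(S_n)_{n\in\N}$ starts at $0$ and moves from $i$ to $i+1$ with probability $\omega_i$, and to $i-1$ otherwise. The {\it annealed law} is $\P=\int\po\,\eta(\dd\omega)$. We work with {\it Sinai's walk}, which means that for some $\varepsilon_0\in(0,1/2)$,
\begin{equation}\label{hyp}
\begin{gathered}
\eta(\varepsilon_0\le\omega_0\le1-\varepsilon_0)=1,\\
\int\log\frac{1-\omega_0}{\omega_0}\,\dd\eta=0,\qquad
\sigma^2:=\int\log^2\frac{1-\omega_0}{\omega_0}\,\dd\eta>0.
\end{gathered}
\end{equation}
This walk is recurrent in almost every environment (Solomon \cite{Solomon}), and $S_n$ is of order $\log^2n$ (Sinai \cite{Sinai82}). Zeitouni \cite{Zeitouni} gives a general account.

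The partial sums of the simple random walk stay positive up to time $N$ with probability of order $N^{-1/4}$ (Sinai \cite{Sinai92}). Estimates of this kind are known as {\it persistence} problems, and are surveyed by Aurzada and Simon \cite{AS}. To state the analogue for Sinai's walk, let $f:\Z\to\R$ and put
$$
\Sigma_j:=\sum_{k=0}^jf(S_k),\qquad
\cP_u(N):=\{\Sigma_j>u\ \text{ for all }1\le j\le N\},\qquad
\theta:=\frac{3-\sqrt5}{2}.
$$
Our purpose is a short proof of the following result.

\begin{theo}[Devulder \cite{Devulder}]\label{main}
Assume \eqref{hyp}. Suppose that $f(0)=0$, that $f(x)\ge1$ and $f(-x)\le-1$ for $x\ge1$, and that $|f(x)|\le\exp(|x|^{o(1)})$ as $|x|\to\infty$. Then for every $u\le0$,
$$
\P[\cP_u(N)]=(\log N)^{-\theta+o(1)},\qquad N\to\infty.
$$
\end{theo}

Throughout the paper we set
\begin{equation}\label{param}
L:=\log N,\qquad m:=\lceil L^4\rceil,\qquad F:=\max_{|x|\le m}|f(x)|,\qquad \delta:=\log(FL^6).
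\end{equation}
The hypotheses on $f$ give $\delta\to\infty$ and $\delta=L^{o(1)}$. Theorem \ref{main} thus follows from the bounds
\begin{equation}\label{quant}
c\,\delta^{-6}L^{-\theta}\le\P[\cP_u(N)]\le C\,\delta^{\theta}L^{-\theta},
\end{equation}
which we prove for large $N$.

\begin{ex}
Let $f(x)=\mathrm{sgn}(x)|x|^\alpha$ for $x\ne0$, with $\alpha\ge0$. The case $\alpha=1$ concerns the running average of the walk, and $\alpha=0$ compares the times spent on the two half-lines. Here $\delta$ is of order $\log\log N$, so \eqref{quant} reads
$$
c\,(\log\log N)^{-6}\le(\log N)^\theta\,\P[\cP_u(N)]\le C\,(\log\log N)^{\theta}.
$$
\end{ex}

The value of $\theta$ was predicted by Le Doussal, Monthus and Fisher \cite{LMF}. Cheliotis \cite{Ch05} established it for the sign of the bottom of the valley of a two-sided Brownian motion, using the renewal structure of Neveu and Pitman \cite{NP} and an integro-differential equation. The proof of Theorem \ref{main} in \cite{Devulder}, the only one we know of, transfers this result to the walk through the Koml\'os--Major--Tusn\'ady coupling. Its upper bound also needs Cheliotis's large deviation principle and a study of ``strong'' sign changes. Its lower bound follows the walk through successive valleys by induction.

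We use none of these tools. We count time in excursions from $0$. After $n$ excursions, the two half-lines have contributed about $\exp R^+(\log n)$ and $-\exp R^-(\log n)$ to the sum. Here $R^\pm(h)$ is the range of the potential on the corresponding side when it first reaches height $h$. All errors, including the effect of $f$, fit in a shift of $h$ by $\delta$ (Lemma \ref{compare}), and such a shift only changes the initial state of a Markov process. It remains to find the probability that $R^+$ stays ahead of $R^-$. A martingale does this, and produces the equation $\theta^2-3\theta+1=0$ (Lemma \ref{race}). The same two lemmas give both bounds. The outside results that we need are classical, the main ones being Skorokhod's embedding and the Poisson description of Brownian excursions.

Several ideas come from earlier work. Cutting an additive functional at the returns to $0$ goes back to Sinai \cite{Sinai92}; Berger, B\'ethencourt and Tardif \cite{BBT} develop it for general Markov processes. Moment estimates for excursions are a standard tool for Sinai's walk, see Dembo, Gantert, Peres and Shi \cite{DGPS}. Cheliotis \cite{Ch13} explores the two halves of a Brownian potential up to a common height, through their excursions below the maximum; see also Cheliotis and Vir\'ag \cite{CV}. Formula \eqref{void} is a drawdown formula in the line of Taylor \cite{Taylor} and Lehoczky \cite{Lehoczky}, and our martingale is built like those of Az\'ema and Yor \cite{AY}. Finally, we take from \cite{Devulder} the idea of starting the lower bound with a deep well just to the right of $0$.

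Section \ref{prelim} sets up the notation and states the two lemmas. Sections \ref{upper} and \ref{lower} deduce from them the upper and lower bounds in \eqref{quant}, and Section \ref{proofs} proves the lemmas. The positive constants $c,C$ may change from line to line. They, and the meaning of ``large $N$'', depend only on $\eta$, $f$ and $u$. Null sets are ignored.

\section{Preliminaries}\label{prelim}

\subsection{Potential and excursions}
The potentials of the two half-lines are
$$
V^+(x):=\sum_{i=1}^x\log\frac{1-\omega_i}{\omega_i},\qquad
V^-(x):=\sum_{i=1}^x\log\frac{\omega_{-i}}{1-\omega_{-i}},\qquad x\in\N.
$$
They are centered random walks with steps bounded by $K:=\log\frac{1-\varepsilon_0}{\varepsilon_0}$, and $V^+$, $V^-$, $\omega_0$ are independent. Put $Q^\pm(x):=\sum_{y=0}^xe^{V^\pm(y)}$, $\pi^+:=\omega_0$ and $\pi^-:=1-\omega_0$. A formula written without the superscript $\pm$ holds for each of the two signs.

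Let $\tau_n$ be the time of the $n$-th return of $S$ to $0$, and let
$$
A_n^\pm:=\sum_{k=0}^{\tau_n}|f(S_k)|\,\mathbf 1_{\{\pm S_k>0\}}.
$$
For $x\in\N$, let $U_n^\pm(x)$ be the number of steps from $\pm x$ to $\pm(x+1)$ before $\tau_n$.

The function $x\mapsto\sum_{0\le y<x}e^{V^+(y)}$ is harmonic for the walk at positive sites. Hence an excursion from $0$ reaches $x+1$ with probability $\pi^+/Q^+(x)$, and the walk started at $x$ hits $0$ before $x+1$ with probability $e^{V^+(x)}/Q^+(x)$. The negative side is symmetric. By the Markov property,
\begin{equation}\label{geom}
\po[U_1(x)>j]=\frac{\pi}{Q(x)}\Big(1-\frac{e^{V(x)}}{Q(x)}\Big)^j,\qquad j\in\N.
\end{equation}
Since the excursions are i.i.d. under $\po$, it follows that
\begin{equation}\label{moments}
\eo[U_n(x)]=n\pi e^{-V(x)},\qquad
\mathrm{Var}_\omega[U_n(x)]\le2n\pi Q(x)e^{-2V(x)}.
\end{equation}

\subsection{Ranges}
We use Skorokhod's embedding in the following form (Billingsley \cite{Billingsley}, Theorem 37.7). A centered random walk $V$ with bounded steps of variance $\sigma^2$ can be realized as $V(x)=W(t_x)$, where $W$ is a standard Brownian motion and $0=t_0\le t_1\le\cdots$ are stopping times of $W$, whose increments are i.i.d. with mean $\sigma^2$ and finite variance.

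We realize $V^+$ and $V^-$ in this way, with $W^+$, $W^-$ and $\omega_0$ independent. From now on this triple is the environment, and $\eta$ is its law. The martingale $W(t\wedge t_{x+1})-W(t\wedge t_x)$ is uniformly integrable, because $t_{x+1}$ has finite mean, and its terminal value lies in $[-K,K]$. Thus
\begin{equation}\label{close}
|W(t)-V(x)|\le K\qquad\text{for }t_x\le t\le t_{x+1}.
\end{equation}
Let $T(h)$ be the hitting time of $h\in\R$ by $W$. The reflection principle and Chebyshev's inequality give, for $\ell\ge1$,
\begin{equation}\label{width}
\eta[T(h)\ge t_\ell]\le\eta[T(h)\ge\sigma^2\ell/2]+\eta[t_\ell\le\sigma^2\ell/2]\le C(1+|h|)/\sqrt\ell.
\end{equation}
For $h\ge0$, the range of $W$ at time $T(h)$ is
$$
R(h):=h-\min_{[0,T(h)]}W.
$$
Clearly $R(0)=0$. The definition and the gambler's ruin formula give, respectively,
\begin{align}
R(h+s)&\ge R(h)+s,\qquad h,s\ge0,\label{slope}\\
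\eta[R(h)>r]&=h/r,\qquad r\ge h>0.\label{ruin}
\end{align}

The first lemma relates the walk to the ranges.

\begin{lemma}\label{compare}
Let $\cC(N)$ be the event that, for both signs and all $1\le n\le N$,
\begin{align}
A_n&\le\exp R(\log n+\delta),\label{up}\\
\min(A_n,\tau_n)&\ge\exp R(\log n-\delta)\qquad\text{if }\log n\ge\delta.\label{low}
\end{align}
Then $\P[\cC(N)^c]\le C/L$ for large $N$.
\end{lemma}

The second lemma concerns Brownian motion alone. For $p>0$ and $q\ge0$, let $\cF_{p,q}$ be the $\sigma$-field generated by the past of $W^+$ at time $T^+(p)$ and the past of $W^-$ at time $T^-(q)$. Let
$$
\cE(p,q):=\big\{R^-(q+h)\le R^+(p+h)\ \text{ for every $h\ge0$ such that }R^+(p+h)<L\big\}.
$$

\begin{lemma}\label{race}
Put $\lambda:=\min(1,R^+(p)/L)$. On the event $\{R^-(q)\le R^+(p)\}$,
$$
(1-\theta)\lambda^\theta\le\eta[\cE(p,q)\mid\cF_{p,q}]\le\lambda^\theta.
$$
\end{lemma}

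Both lemmas are proved in Section \ref{proofs}.

\section{Proof of the upper bound}\label{upper}

\subsection{Sketch of the proof}
We call an environment bad if $R^-$ overtakes $R^+$ before $R^+$ reaches $L$, even when $R^+$ is given a lead of $3\delta$. After the corresponding number of excursions, the positive contribution is small compared with the elapsed time. This forces the sum below $u$.

\subsection{Bad environments}
Let $\cB(N):=\cE(3\delta,0)^c$. Since $R^-(0)=0$, Lemma \ref{race} and \eqref{ruin} give
\begin{equation}\label{probbad}
\eta[\cB(N)^c]\le\int_{3\delta}^\infty\Big(\frac rL\Big)^\theta\,\frac{3\delta}{r^2}\,\dd r
=\frac1{1-\theta}\Big(\frac{3\delta}{L}\Big)^\theta.
\end{equation}

\subsection{Random walk in a bad environment}

\begin{lemma}\label{badwalk}
For large $N$, we have $\cB(N)\cap\cC(N)\subset\cP_u(N)^c$.
\end{lemma}

\begin{proof}
On $\cB(N)$ there is $h\ge0$ such that
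$$
r:=R^+(3\delta+h)<\min(L,R^-(h)).
$$
Let $n:=\lceil e^{h+\delta}\rceil$. As $r\ge3\delta+h$, we have $h+\delta\le\log n\le h+\delta+1\le r<L$, so $n\le N$. On $\cC(N)$, using \eqref{slope},
$$
A_n^+\le\exp R^+(h+2\delta+1)\le e^{r+1-\delta},\qquad
\tau_n\ge\exp R^-(h)>e^r.
$$
The time $j:=\lceil e^r\rceil$ is therefore at most $\min(\tau_n,N)$. At odd times $S_k\ne0$, so $\sum_{k=0}^j|f(S_k)|\ge j/2$. Consequently, for large $N$,
\[
\Sigma_j\le2A_n^+-\sum_{k=0}^j|f(S_k)|\le\Big(2e^{1-\delta}-\frac12\Big)e^r\le-\frac{e^{3\delta}}4\le u.\qedhere
\]
\end{proof}

Hence $\P[\cP_u(N)]\le\eta[\cB(N)^c]+\P[\cC(N)^c]$. By \eqref{probbad} and Lemma \ref{compare}, this proves the upper bound in \eqref{quant}.

\section{Proof of the lower bound}\label{lower}

\subsection{Sketch of the proof}
We now ask $R^+$ to stay ahead although the lead is given to $R^-$. By Lemma \ref{compare}, this keeps the sum positive once about $e^\delta$ excursions have been made. To cover the earlier ones, we place a well of depth $6\delta$ to the right of $0$, and ask the first excursion to fall into it. This costs only a power of $\delta$.

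\subsection{Good environments}
Let $a:=6\delta$ and $\ell:=\lceil a^5\rceil$. Define
$$
\cG_1:=\{T^+(-a)<\min(T^+(1),t_\ell^+)\},\qquad
\cG_2:=\{R^-(3\delta)\le a\},
$$
and let $\cG(N):=\cG_1\cap\cG_2\cap\cE(1,3\delta)$. By the gambler's ruin formula, \eqref{width} and \eqref{ruin}, for large $N$,
$$
\eta(\cG_1)\ge\frac1{1+a}-\frac{C(1+a)}{a^{5/2}}\ge\frac1{2a},\qquad\eta(\cG_2)=\frac12.
$$
The events $\cG_1$ and $\cG_2$ are independent. They belong to $\cF_{1,3\delta}$, since $t_\ell^+$ is a stopping time. On their intersection, $R^-(3\delta)\le a\le R^+(1)$. So Lemma \ref{race} applies, with $\lambda\ge1/L$, and yields
\begin{equation}\label{probgood}
\eta[\cG(N)]\ge\frac{1-\theta}{4a}\,L^{-\theta}.
\end{equation}

\subsection{Random walk in a good environment}

\begin{lemma}\label{goodwalk}
For large $N$, we have $\po(A_1^+>e^a)\ge c\,\delta^{-5}$ on $\cG(N)$, and
$$
\cG(N)\cap\{A_1^+>e^a\}\cap\cC(N)\subset\cP_0(N).
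$$
\end{lemma}

\begin{proof}
Choose $x$ with $t_x^+\le T^+(-a)<t_{x+1}^+$. Then $V^+(x)\le K-a$ by \eqref{close}. On $\cG_1$ we have $x<\ell$ and $V^+\le1$ on $\{0,\dots,x\}$, so $1\le Q^+(x)\le e\ell$. Since $A_1^+\ge U_1^+(x)$, formula \eqref{geom} gives
$$
\po(A_1^+>e^a)\ge\frac{\varepsilon_0}{e\ell}\big(1-e^{K-a}\big)^{e^a}\ge c\,\delta^{-5}.
$$

Now suppose that the three events occur, and let $1\le j\le N$. The first excursion is positive, so $\Sigma_j\ge f(1)>0$ if $j\le\tau_1$. Otherwise $\tau_n<j\le\tau_{n+1}$ for some $1\le n<N$, and then
$$
\Sigma_j\ge A_n^+-A_{n+1}^-.
$$
Put $h:=\log n-\delta-1$. For large $N$ we have $\log(n+1)+\delta<3\delta+h$, so by \eqref{up} and \eqref{slope},
$$
A_{n+1}^-<\exp R^-(3\delta+h).
$$
If $h<0$, then $\cG_2$ gives $A_{n+1}^-<e^a<A_1^+\le A_n^+$. If $h\ge0$, then \eqref{low} gives
$$
\exp R^+(1+h)\le\min(A_n^+,\tau_n)<N.
$$
Thus $R^+(1+h)<L$, and $\cE(1,3\delta)$ implies $A_{n+1}^-<\exp R^+(1+h)\le A_n^+$. In both cases $\Sigma_j>0$.
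\end{proof}

Lemma \ref{goodwalk}, \eqref{probgood} and Lemma \ref{compare} show that for $u\le0$,
$$
\P[\cP_u(N)]\ge\P[\cP_0(N)]\ge c\,\delta^{-6}L^{-\theta}-C/L.
$$
The last term is negligible because $\theta<1$ and $\delta=L^{o(1)}$. This proves the lower bound in \eqref{quant}.

\section{Proofs of Lemmas \ref{compare} and \ref{race}}\label{proofs}

\subsection{Proof of Lemma \ref{compare}}
We treat the positive side; the other one is symmetric. Since $A_n$, $\tau_n$ and $R$ are nondecreasing, it suffices to obtain \eqref{up} and \eqref{low} for the $O(L)$ powers of two $n\le2N$, with $\delta':=\delta-1$ in place of $\delta$. For such $n$ and large $N$, we have $\log n+\delta'\le2L$.

By \eqref{width}, $T(2L)<t_m$ outside a set of environments of probability at most $C/L$. Fix an environment with $T(2L)<t_m$, and one such $n$. We show that each of the two inequalities fails with quenched probability at most $CFme^{-\delta}$. This is $O(L^{-2})$ by \eqref{param}, so a union bound then proves the lemma.

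\medskip\noindent{\bf First step: inequality \eqref{up}.}
Let $h:=\log n+\delta'$, and choose $z$ with $t_z\le T(h)<t_{z+1}$. Then $z<m$, and $V(z)\ge h-K$ by \eqref{close}. So by \eqref{moments},
$$
\po[U_n(z)\ge1]\le ne^{K-h}=e^{K-\delta'}.
$$
Up to time $\tau_n$, the edge $\{x,x+1\}$ is crossed $2U_n(x)$ times. If $U_n(z)=0$, the walk has not gone beyond $z$, and therefore
$$
A_n\le2F\sum_{0\le x<z}U_n(x).
$$
As $V(x)\ge h-R(h)$ for $x<z$, the right-hand side has mean at most $2Fme^{-\delta'}e^{R(h)}$. By Markov's inequality, $\po[A_n>e^{R(h)}]\le(e^K+2Fm)e^{-\delta'}$.

\medskip\noindent{\bf Second step: inequality \eqref{low}.}
Now let $h:=\log n-\delta'$ and suppose that $h\ge0$. Let $s$ be a time at which $W$ attains its minimum on $[0,T(h)]$, and choose $x$ with $t_x\le s<t_{x+1}$. Then
$$
x<m,\qquad Q(x)\le me^h,\qquad V(x)\le h-R(h)+K.
$$
By \eqref{moments}, $\eo[U_n(x)]\ge\varepsilon_0e^{\delta'-K}e^{R(h)}\ge2e^{R(h)}$ for large $N$. Chebyshev's inequality gives
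$$
\po\big[U_n(x)<e^{R(h)}\big]\le\frac{4\,\mathrm{Var}_\omega[U_n(x)]}{(\eo[U_n(x)])^2}
\le\frac{8Q(x)}{n\pi}\le\frac{8m}{\varepsilon_0}\,e^{-\delta'}.
$$
Since $\min(A_n,\tau_n)\ge U_n(x)$, the proof is complete. \qed

\subsection{Proof of Lemma \ref{race}}
If $R^+(p)\ge L$, the condition defining $\cE(p,q)$ is empty and there is nothing to prove. We therefore condition on $\cF_{p,q}$ throughout, and assume that $R^-(q)\le R^+(p)<L$. Put
$$
\rho(h):=R^+(p+h),\qquad H:=\sup\{h\ge0:\rho(h)<L\}.
$$

\noindent{\bf First step: averaging over $W^-$.}
For $g\ge0$, let $D(g)$ be the depth of the excursion that $W^-$ makes below its running maximum while this maximum equals $q+g$, with $D(g)=0$ if there is none. By the theorems of L\'evy and It\^o (Revuz and Yor \cite{RY}, Theorem VI.2.3 and Chapter XII), the points $(g,D(g))$ with $D(g)>0$ form a Poisson process on $(0,\infty)^2$ with intensity $r^{-2}\,\dd g\,\dd r$. By the strong Markov property, this process is independent of the $\sigma$-field generated by $\cF_{p,q}$ and $W^+$. Moreover,
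$$
R^-(q+h)-h=\max\Big(R^-(q),\ \sup_{0\le g<h}\big(D(g)-g\big)\Big).
$$
The function $\rho(h)-h$ is nondecreasing and at least $R^-(q)$. Hence
$$
\{D(g)\le\rho(g)\text{ for all }g<H\}\subset\cE(p,q)\subset\{D(g)\le\rho(g+)\text{ for all }g<H\}.
$$
As $\rho$ has only countably many jumps, the two outer events have the same probability given $W^+$. We obtain
\begin{equation}\label{void}
\eta[\cE(p,q)\mid\cF_{p,q},W^+]=\exp\Big(-\int_0^H\frac{\dd g}{\rho(g)}\Big).
\end{equation}

\noindent{\bf Second step: averaging over $W^+$.}
Let $M$ and $I$ be the running maximum and minimum of $W^+$. For $t\ge T^+(p)$, set
$$
X_t:=M_t-I_t,\qquad Y_t:=W^+(t)-I_t\in[0,X_t],\qquad J_t:=\int_{T^+(p)}^t\frac{\dd M_s}{X_s}.
$$
Let $\zeta<\infty$ be the first time at which $X=L$. Since $X_{T^+(p+g)}=\rho(g)$, we have $M_\zeta=p+H$. The change of variables $M_s=p+g$ then shows that the right-hand side of \eqref{void} equals $e^{-J_\zeta}$.

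We claim that
$$
Z_t:=e^{-J_t}\varphi(X_t,Y_t),\qquad\text{where }\ \varphi(x,y):=x^\theta-\theta x^{\theta-1}y,
$$
is a local martingale. The processes $X$ and $J$ are continuous and nondecreasing, and $\varphi$ is affine in $y$. So It\^o's formula has no second-order term:
$$
e^{J}\,\dd Z=\varphi_y\,\dd W^+-(\varphi_x+\varphi_y)\,\dd I+\Big(\varphi_x-\frac{\varphi}{X}\Big)\dd M.
$$
The measure $\dd I$ is carried by $\{Y=0\}$, where $\varphi_x+\varphi_y=\theta X^{\theta-1}-\theta X^{\theta-1}=0$. The measure $\dd M$ is carried by $\{Y=X\}$, where
$$
\varphi_x-\frac\varphi X=\big[\theta+\theta(1-\theta)-(1-\theta)\big]X^{\theta-1}
=-(\theta^2-3\theta+1)X^{\theta-1}=0.
$$
This proves the claim.

For $0\le y\le x$ we have $(1-\theta)x^\theta\le\varphi(x,y)\le x^\theta$. Hence $Z$ is bounded up to time $\zeta$, and
$$
(1-\theta)L^\theta e^{-J_\zeta}\le Z_\zeta\le L^\theta e^{-J_\zeta}.
$$
By optional stopping, $Z_\zeta$ has conditional mean $Z_{T^+(p)}=(1-\theta)R^+(p)^\theta$. The conditional mean of $e^{-J_\zeta}$ therefore lies between $(1-\theta)\lambda^\theta$ and $\lambda^\theta$. In view of \eqref{void}, this proves the lemma, and with it Theorem \ref{main}. \qed

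\begin{thebibliography}{99}

\bibitem{AS} Aurzada, F. and Simon, T.: Persistence probabilities \& exponents. arXiv:1203.6554 (2012).

\bibitem{AY} Az\'ema, J. and Yor, M.: Une solution simple au probl\`eme de Skorokhod. {\it S\'eminaire de Probabilit\'es XIII, Lecture Notes in Math.} {\bf 721} (1979), 90--115.

\bibitem{BBT} Berger, Q., B\'ethencourt, L. and Tardif, C.: Persistence problems for additive functionals of one-dimensional Markov processes. arXiv:2304.09034 (2023).

\bibitem{Billingsley} Billingsley, P.: {\it Probability and Measure}, third edition. Wiley, New York, 1995.

\bibitem{Ch05} Cheliotis, D.: Diffusion in random environment and the renewal theorem. {\it Ann. Probab.} {\bf 33} (2005), 1760--1781.

\bibitem{Ch13} Cheliotis, D.: Metastable states in Brownian energy landscape. arXiv:1308.6397 (2013).

\bibitem{CV} Cheliotis, D. and Vir\'ag, B.: Patterns in Sinai's walk. arXiv:1102.1716 (2011).

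\bibitem{DGPS} Dembo, A., Gantert, N., Peres, Y. and Shi, Z.: Valleys and the maximum local time for random walk in random environment. arXiv:math/0508579 (2005).

\bibitem{Devulder} Devulder, A.: Persistence of some additive functionals of Sinai's walk. {\it Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 52} (2016), 1076--1105. arXiv:1402.2267.

\bibitem{LMF} Le Doussal, P., Monthus, C. and Fisher, D.: Random walkers in one-dimensional random environments: exact renormalization group analysis. {\it Phys. Rev. E} {\bf 59} (1999), 4795--4840.

\bibitem{Lehoczky} Lehoczky, J. P.: Formulas for stopped diffusion processes with stopping times based on the maximum. {\it Ann. Probab.} {\bf 5} (1977), 601--607.

\bibitem{NP} Neveu, J. and Pitman, J.: Renewal property of the extrema and tree property of the excursion of a one-dimensional Brownian motion. {\it S\'eminaire de Probabilit\'es XXIII, Lecture Notes in Math.} {\bf 1372} (1989), 239--247.

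\bibitem{RY} Revuz, D. and Yor, M.: {\it Continuous Martingales and Brownian Motion}, third edition. Springer, Berlin, 1999.

\bibitem{Sinai82} Sinai, Ya. G.: The limiting behavior of a one-dimensional random walk in a random medium. {\it Theory Probab. Appl.} {\bf 27} (1982), 256--268.

\bibitem{Sinai92} Sinai, Ya. G.: Distribution of some functionals of the integral of a random walk. {\it Theoret. and Math. Phys.} {\bf 90} (1992), 219--241.

\bibitem{Solomon} Solomon, F.: Random walks in a random environment. {\it Ann. Probab.} {\bf 3} (1975), 1--31.

\bibitem{Taylor} Taylor, H. M.: A stopped Brownian motion formula. {\it Ann. Probab.} {\bf 3} (1975), 234--246.

\bibitem{Zeitouni} Zeitouni, O.: Random walks in random environment. In {\it Lecture Notes in Math.} {\bf 1837}, Springer, Berlin, 2004.

\end{thebibliography}
\end{document}
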